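\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}

\begin{document}
\title[Generalized filters and a dimension count]{Generalized filters, pure isometries, and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Furst, Merrill and Packer proved that, when the multiplicity function is finite on a set of positive measure, the Ruelle isometry of a generalized filter is pure exactly when it has no eigenvector. We give a short proof of their theorem in which a count of linear relations replaces the martingale argument. The count uses neither the filter equation nor the fact that the operator is an isometry. We also include proofs of their applications to the low-pass condition and to the trivial intersection property.
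\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mallat \cite{Ma}, multiresolution analyses have been built from filters. A filter determines an isometry, its Ruelle operator, which models the inverse dilation on the core subspace. The subspaces built from the filter have trivial intersection precisely when this isometry is pure. Bratteli and Jorgensen \cite[Theorem 3.1]{BJ} settled the question of purity for scalar filters on the circle. Baggett, Larsen, Merrill, Packer and Raeburn \cite[Theorem 8]{BLMPR} proved purity for low-pass matrix filters by means of the reverse martingale convergence theorem, and the scalar criterion in \cite[Theorem 3.1]{BLPRR} rests on their argument. Baggett, Furst, Merrill and Packer \cite[Theorem 3]{BFMP} then found the general result: unless the multiplicity is infinite almost everywhere, an eigenvector is the only obstruction to purity. They later used it in their classification of generalized multiresolution analyses \cite{BFMP2}.

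The purpose of this paper is to give a simpler proof of that result (Theorem \ref{eigenvalue} below). As in \cite{BFMP}, the task is to show that the ranges of the powers of the Ruelle operator have a finite-dimensional intersection. The proof given there, the only one we know in this generality, has four ingredients: a filter equation for $n$-fold products of infinite matrices, the reverse martingale theorem, estimates that justify rearranging multiple series, and ergodic returns to the set where the multiplicity is finite. We need none of these. Instead of averaging inner products over the cosets of certain finite subgroups, we ask which linear relations hold on those cosets. Linearly independent functions stay independent on a typical large coset, while on such a coset a function in the range of the corresponding power is determined by a single vector in a single fiber. Comparing dimensions finishes the argument.

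We work in the setting of \cite{BFMP}. Fix a countable abelian group $\Gamma$ and an injective endomorphism $\alpha$ of $\Gamma$ whose range has finite index $N>1$ and which satisfies $\bigcap_n\alpha^n(\Gamma)=\{0\}$. The compact dual group $\widehat\Gamma$ is written multiplicatively, and $\mu$ is its Haar probability measure. We abbreviate the dual endomorphism $\alpha^*$ to $T$, so that $T\omega=\omega\circ\alpha$. Being surjective, $T$ preserves $\mu$. The groups $K_n=\ker T^n$ are finite and increasing, and $K_n$ is the annihilator of $\alpha^n(\Gamma)$. Put $K=\bigcup_nK_n$. For $\gamma\in\Gamma$ and $u\in L^1(\mu)$, let $e_\gamma(\omega)=\omega(\gamma)$ and $\widehat u(\gamma)=\int e_\gamma u\,d\mu$.

We will use a standard zero--one law, which also appears in \cite{BLMPR} and \cite{BFMP}: \emph{a bounded Borel function $u$ that is invariant under translation by $K$ is constant almost everywhere.} Indeed, any $\gamma\neq0$ lies outside some $\alpha^n(\Gamma)$, so $\zeta(\gamma)\ne1$ for some $\zeta\in K$. Invariance gives $\widehat u(\gamma)=\zeta(\gamma)\widehat u(\gamma)$, and thus $\widehat u(\gamma)=0$.

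Fix also a Borel function $m:\widehat\Gamma\to\{0,1,2,\ldots,\infty\}$, and put
\[
\sigma_i=\{\omega:m(\omega)\geq i\},\qquad \cL=\bigoplus_{i\geq1}L^2(\sigma_i,\mu).
\]
We regard $f\in\cL$ as an $\ell^2$-valued Borel function with $f_i(\omega)=0$ for $i>m(\omega)$.

\begin{definition}\label{filter}
A {\bf filter} relative to $m$ and $T$ is a matrix $H=[h_{i,j}]_{i,j\geq1}$ of complex Borel functions on $\widehat\Gamma$ such that $h_{i,j}$ vanishes off $\sigma_j$ and, for all $i,i'$ and almost all $\omega$,
\begin{equation}\label{filterequation}
\sum_{\zeta\in K_1}\sum_j h_{i,j}(\omega\zeta)\overline{h_{i',j}(\omega\zeta)}
=N\delta_{i,i'}\chi_{\sigma_i}(T\omega).
\end{equation}
\end{definition}

For instance, if $\Gamma=\Z$, $Tz=z^2$ and $m\equiv1$, then $H$ has a single nonzero entry $h$, and (\ref{filterequation}) is the quadrature mirror relation $|h(z)|^2+|h(-z)|^2=2$.

Section \ref{pure} contains the whole proof of the main theorem. Sections \ref{lowpass} and \ref{trivial} derive the two applications made in \cite{BFMP}. The deductions in those sections follow that paper, with some shortcuts. Theorem numbers for \cite{BFMP}, \cite{BLMPR} and \cite{BLPRR} refer to the arXiv versions.

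\section{Ruelle operators and pure isometries}\label{pure}

The {\bf Ruelle operator} of $H$ is given by
\begin{equation}\label{ruelle}
[S_Hf](\omega)=H^t(\omega)f(T\omega),\quad\text{that is,}\quad
[S_Hf]_j(\omega)=\sum_ih_{i,j}(\omega)f_i(T\omega).
\end{equation}
Put $R_\infty=\bigcap_{n\geq0}S_H^n\cL$. If $S_H$ is an isometry, it is called {\bf pure} when $R_\infty=\{0\}$.

We begin with the dimension count. Here $H$ may be any matrix of Borel functions such that, for every $f\in\cL$, the series in (\ref{ruelle}) converge almost everywhere and define an element of $\cL$.

\begin{prop}\label{count}
If $R_\infty$ contains $k$ linearly independent vectors, then $m\geq k$ almost everywhere.
\end{prop}

\begin{proof}
Let $f^1,\ldots,f^k$ be Borel representatives of these vectors. Consider the linear relations that they satisfy on the cosets $\omega K_n$ and $\omega K$:
\[
Z_n(\omega)=\Big\{c\in\C^k:\sum_{p=1}^kc_pf^p(\omega\zeta)=0\text{ for all }\zeta\in K_n\Big\},
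\qquad Z(\omega)=\bigcap_nZ_n(\omega).
\]
The orthogonal complement of $Z(\omega)$ is spanned by the countably many vectors $\big(\overline{f^p_i(\omega\zeta)}\big)_{p=1}^k$ with $i\geq1$ and $\zeta\in K$. The Gram--Schmidt process therefore shows that the orthogonal projection onto $Z(\omega)$ is a Borel function of $\omega$. It depends only on the coset $\omega K$, so by the zero--one law $Z(\omega)$ is almost everywhere equal to one fixed subspace. Any $c$ in that subspace satisfies $\sum_pc_pf^p=0$ almost everywhere, and hence $c=0$. A decreasing sequence of subspaces of $\C^k$ is eventually constant, so
\begin{equation}\label{norelations}
\text{for almost every $\omega$,}\qquad Z_n(\omega)=\{0\}\ \text{ for all large $n$.}
\end{equation}

Now fix $n$ and write $f^p=S_H^ng^p$ with $g^p\in\cL$. For $\zeta\in K_n$ we have $T^n(\omega\zeta)=T^n\omega$. Iterating (\ref{ruelle}) thus gives, for almost every $\omega$, all $p$ and all $\zeta\in K_n$,
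\[
f^p(\omega\zeta)=H^t(\omega\zeta)\,H^t(T(\omega\zeta))\cdots H^t(T^{n-1}(\omega\zeta))\,g^p(T^n\omega),
\]
where the matrices are applied to the vector one at a time. Consequently every linear relation among the $k$ vectors $g^p(T^n\omega)$ belongs to $Z_n(\omega)$. If $m(T^n\omega)<k$, these vectors lie in a space of dimension less than $k$, and so $Z_n(\omega)\neq\{0\}$.

By (\ref{norelations}), then, almost every $\omega$ satisfies $m(T^n\omega)\geq k$ for all large $n$. Since $T$ preserves $\mu$,
\[
\mu\{m<k\}=\mu\{m\circ T^n<k\}\longrightarrow0\qquad(n\to\infty).\qedhere
\]
\end{proof}

We can now prove the theorem of Baggett, Furst, Merrill and Packer.

\begin{theorem}[{\cite[Theorem 3]{BFMP}}]\label{eigenvalue}
Let $H$ be a filter relative to $m$ and $T$ for which $S_H$ is an isometry of $\cL$, and suppose that $\mu\{m<\infty\}>0$. Then $S_H$ is not pure if and only if $S_Hf=\lambda f$ for some nonzero $f\in\cL$ and some $\lambda\in\C$. In that case $|\lambda|=1$, and every eigenvector $f$ of norm one satisfies $\|f(\omega)\|=1$ almost everywhere.
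\end{theorem}

\begin{proof}
The space $R_\infty$ is invariant under $S_H$, and it is finite dimensional by Proposition \ref{count}. If it is nonzero, it therefore contains an eigenvector. Conversely, let $S_Hf=\lambda f$ with $\|f\|=1$. Then $|\lambda|=1$, and $f=S_H^n(\lambda^{-n}f)$ for all $n$, so $S_H$ is not pure.

For such an $f$, put $u(\omega)=\|f(\omega)\|^2$. By (\ref{ruelle}), $S_H(e_\gamma f)=e_{\alpha(\gamma)}S_Hf$, whence
\[
\widehat u(\gamma)=\langle e_\gamma f\mid f\rangle
=\langle S_H(e_\gamma f)\mid S_Hf\rangle
=\langle e_{\alpha(\gamma)}f\mid f\rangle=\widehat u(\alpha(\gamma)).
\]
If $\gamma\neq0$, then $\alpha^n(\gamma)$ lies in $\alpha^n(\Gamma)\setminus\{0\}$, and so eventually leaves every finite subset of $\Gamma$. The Riemann--Lebesgue lemma gives $\widehat u(\gamma)=\lim_n\widehat u(\alpha^n(\gamma))=0$. Thus $u=\widehat u(0)=1$ almost everywhere.
\end{proof}

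\begin{remark}
For filters whose Ruelle operator is an isometry, the bound of Proposition \ref{count} is reached in the course of the proof in \cite{BFMP}. What is new here is the argument for it. The device of showing that an invariant space of linear relations has constant coefficients is itself an old one, familiar from Artin's lemma in Galois theory and from the study of invariant sections over an ergodic action. In our case the functions $f^p$ are not invariant under $K$, but their relations on $K$-cosets are. The Riemann--Lebesgue step is borrowed from the proof of \cite[Theorem 12]{BFMP}, where it is applied to eigenvectors of the dilation.
\end{remark}

\section{Eigenvectors and the low-pass condition}\label{lowpass}

Let $\pi$ be a unitary representation of $\Gamma$ on a separable Hilbert space $\cH$, and let $\delta$ be a unitary operator on $\cH$ with $\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}$ for all $\gamma$.

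\begin{definition}\label{GMRA}
A {\bf generalized multiresolution analysis} (GMRA) for $\pi$ and $\delta$ is an increasing sequence $V_j=\delta^j(V_0)$, $j\in\Z$, of closed subspaces of $\cH$ such that $V_0$ is $\pi$-invariant, $\bigcup V_j$ is dense, and $\bigcap V_j=\{0\}$.
\end{definition}

The direct limit construction of \cite[Theorem 5]{BLMPR} produces a GMRA from any filter whose Ruelle operator is a pure isometry. That $S_H$ is an isometry is shown in \cite[Proposition 5]{BFMP} for $m$ finite almost everywhere. No restriction on $m$ is needed, so the isometry hypothesis in Theorem \ref{eigenvalue} always holds.

\begin{prop}\label{isometry}
For every filter $H$, formula (\ref{ruelle}) defines an isometry of $\cL$.
\end{prop}

\begin{proof}
Equation (\ref{filterequation}) says that, for almost every $\omega$, the vectors
\[
w_i=N^{-1/2}\big(h_{i,j}(\omega\zeta)\big)_{j,\zeta}\in\ell^2(\mathbb N\times K_1)
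\]
are orthonormal for $i\leq m(T\omega)$ and zero for all other $i$. For $f\in\cL$, the series $\sum_if_i(T\omega)w_i$ therefore converges in norm, and hence in each coordinate. Computing its norm gives
\[
\frac1N\sum_{\zeta\in K_1}\|[S_Hf](\omega\zeta)\|^2=\|f(T\omega)\|^2 .
\]
Integration yields $\|S_Hf\|=\|f\|$. Finally, $[S_Hf]_j$ vanishes off $\sigma_j$ because every $h_{i,j}$ does.
\end{proof}

To prove purity when $\mu\{m<\infty\}>0$, it now suffices to exclude solutions of
\begin{equation}\label{eigen}
\lambda f(\omega)=H^t(\omega)f(T\omega),\qquad |\lambda|=\|f(\omega)\|=1\quad\text{a.e.}
\end{equation}
If $m\leq1$, a solution forces $m=1$ and $|h_{1,1}|=1$ almost everywhere. This is the criterion of \cite[Theorem 3.1]{BLPRR}, which is thus also freed from the martingale theorem. For matrix filters we recover the following weak low-pass condition.

\begin{theorem}[{\cite[Theorem 6]{BFMP}}]\label{low-pass}
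Let $H$ be a filter, with $\mu\{m<\infty\}>0$. Let $\eta>0$ and $\epsilon=\min(\frac18,\frac\eta8)$, and let $F$ be a Borel set with $\mu(F\cap TF)>0$. Suppose that, with respect to a fixed splitting of $\ell^2$ into the first $a$ coordinates and the rest,
\[
H(\omega)=\begin{pmatrix}A(\omega)&B(\omega)\\ C(\omega)&D(\omega)\end{pmatrix}\qquad(\omega\in F),
\]
where $A(\omega)$ is invertible with $\|A(\omega)^{-1}\|\leq(1+\eta)^{-1}$, and the other three blocks have operator norm less than $\epsilon$. Then $S_H$ is a pure isometry.
\end{theorem}

\begin{proof}
Otherwise (\ref{eigen}) has a solution, which we split as $f=(f',f'')$. Almost everywhere on $F$, the second component of (\ref{eigen}) gives $\|f''(\omega)\|\leq2\epsilon$, and so $\|f'(\omega)\|\geq1-2\epsilon$. The set $E=F\cap T^{-1}F$ has positive measure, because its $N$ translates by $K_1$ cover $T^{-1}(F\cap TF)$. Almost everywhere on $E$, the first component of (\ref{eigen}) gives
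\[
1\geq\|A^t(\omega)f'(T\omega)\|-\epsilon
\geq(1+\eta)(1-2\epsilon)-\epsilon\geq1+\tfrac38\eta,
\]
which is impossible.
\end{proof}

\section{Eigenvectors and the trivial intersection property}\label{trivial}

In $L^2(\R^d)$, Bownik and Rzeszotnik \cite{BR} showed that the trivial intersection property follows from the other axioms of a GMRA when the multiplicity is finite on a set of positive measure. Bownik \cite{Bow} extended this to more general sequences of dilations. We finish with the abstract version found in \cite{BFMP}.

Throughout this section, $\{V_j\}$ satisfies Definition \ref{GMRA} except that $\bigcap V_j$ may be nonzero. We assume that the spectral measure of $\pi|_{V_0}$ is absolutely continuous with respect to $\mu$. Stone's theorem and spectral multiplicity theory then provide a multiplicity function $m$ and a unitary operator $J:V_0\to\cL$ with $J\pi_\gamma v=e_\gamma Jv$. The operator $S=J\delta^{-1}J^{-1}$ is an isometry of $\cL$, and
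\[
S(e_\gamma f)=e_{\alpha(\gamma)}Sf,\qquad \bigcap_nS^n\cL=J\Big(\bigcap_jV_j\Big).
\]
Let $C_i\in\cL$ have $\chi_{\sigma_i}$ in coordinate $i$ and zero elsewhere, and put $h_{i,j}=[SC_i]_j$.

\begin{theorem}[{\cite[Theorem 9]{BFMP}}]\label{model}
The matrix $H=[h_{i,j}]$ is a filter, and $S=S_H$.
\end{theorem}

\begin{proof}
Fix $i$ and $i'$. The integrable function
$u=\sum_jh_{i,j}\overline{h_{i',j}}-\delta_{i,i'}\,\chi_{\sigma_i}\circ T$
satisfies
\[
\widehat u(\alpha(\gamma))=\langle S(e_\gamma C_i)\mid SC_{i'}\rangle-\langle e_\gamma C_i\mid C_{i'}\rangle=0 .
\]
The Fourier coefficients of $\sum_{\zeta\in K_1}u(\omega\zeta)$ equal $N\widehat u$ on $\alpha(\Gamma)$ and vanish elsewhere. This sum is therefore zero almost everywhere, which is (\ref{filterequation}). Taking $i=i'$ there shows that $h_{i,j}$ vanishes almost everywhere off $T^{-1}\sigma_i$, so $S_HC_i=SC_i$. Hence the isometries $S_H$ and $S$ agree on all the vectors $e_\gamma C_i$, and these span a dense subspace of $\cL$.
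\end{proof}

The last theorem involves two further groups. Let $D$ be the direct limit of $\Gamma$ under $\alpha$. Thus $D$ contains $\Gamma$, the map $\alpha$ extends to an automorphism $\widetilde\alpha$ of $D$, and $D=\bigcup_{k\geq0}\widetilde\alpha^{-k}(\Gamma)$. Let $G=D\rtimes\Z$, with product $(d,j)(d',j')=(d+\widetilde\alpha^j(d'),j+j')$. The relation between $\pi$ and $\delta$ shows that
\[
\widetilde\pi_d=\delta^k\pi_\gamma\delta^{-k}\quad\text{for }d=\widetilde\alpha^{-k}(\gamma)
\]
is a well-defined representation of $D$ with $\delta^{-1}\widetilde\pi_d\delta=\widetilde\pi_{\widetilde\alpha(d)}$. It extends to $G$ by $\widetilde\pi_{(d,j)}=\widetilde\pi_d\delta^{-j}$. For $|\lambda|=1$, let $P^\lambda$ be the representation of $G$ that acts on the standard basis $\{\varepsilon_d\}$ of $\ell^2(D)$ by
\[
P^\lambda_{(d,j)}\varepsilon_{d'}=\lambda^j\varepsilon_{d+\widetilde\alpha^j(d')}.
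\]

\begin{theorem}[{\cite[Theorem 12]{BFMP}}]\label{intersection}
If $\mu\{m<\infty\}>0$, the following are equivalent:
\begin{enumerate}
\item the subspaces $V_j$ have nonzero intersection;
\item the operator $\delta$ has an eigenvector;
\item some $P^\lambda$ is equivalent to a subrepresentation of $\widetilde\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $S=S_H$ is not pure. By Theorem \ref{eigenvalue} it has an eigenvector $f$, and $J^{-1}f$ is an eigenvector of $\delta$. If (3) holds, then (2) follows from $P^\lambda_{(0,1)}\varepsilon_0=\lambda\varepsilon_0$ and $\widetilde\pi_{(0,1)}=\delta^{-1}$.

Now assume (2), say $\delta^{-1}v=\lambda v$ with $\|v\|=1$. The projection onto $V_j$ is $Q_j=\delta^jQ_0\delta^{-j}$, so $\|Q_jv\|$ does not depend on $j$. It tends to $1$ as $j\to\infty$, because $\bigcup V_j$ is dense. Hence $v$ lies in every $V_j$, which proves (1).

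In particular $Jv$ is a unit eigenvector of $S_H$, and Theorem \ref{eigenvalue} gives $\|[Jv](\omega)\|=1$ almost everywhere. For $d=\widetilde\alpha^{-k}(\gamma)\neq0$ it follows that
\[
\langle\widetilde\pi_dv\mid v\rangle=\langle\pi_\gamma v\mid v\rangle=\int e_\gamma\,d\mu=0.
\]
The vectors $\widetilde\pi_dv$ are thus orthonormal. Since
$\widetilde\pi_{(d,j)}\widetilde\pi_{d'}v=\lambda^j\widetilde\pi_{d+\widetilde\alpha^j(d')}v$,
the isometry $\varepsilon_d\mapsto\widetilde\pi_dv$ intertwines $P^\lambda$ with $\widetilde\pi$. This proves (3).
\end{proof}

As noted in \cite{BFMP}, the theorem of Bownik and Rzeszotnik is a special case. Let $\Z^d$ act on $L^2(\R^d)$ by translation, and let $\delta f=|\det A|^{1/2}f(A\,\cdot)$ for an expansive integer matrix $A$. The Fourier transform shows that the spectral measure is absolutely continuous. For bounded, compactly supported $f$ and $g$,
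\[
|\langle\delta^nf\mid g\rangle|\leq|\det A|^{-n/2}\|f\|_1\|g\|_\infty .
\]
So $\delta^n\to0$ weakly, and $\delta$ has no eigenvector. Hence $\bigcap V_j=\{0\}$ whenever $\mu\{m<\infty\}>0$.

\end{document}
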